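# The Hölder exponent of SLE is attained: exact modulus of continuity and exact singularity at time zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every κ ≠ 8 we prove an integral test for the modulus of continuity of chordal SLE$_\kappa$ in the capacity parametrisation. The logarithmic correction has a negative exponent, so away from time zero the trace is Hölder continuous at its critical exponent. We also determine the tail of the critical Hölder norm, its rate of blow-up at time zero, and all singular Hölder spaces that contain the trace.

## 1. Known and new results

Let γ be the chordal SLE$_\kappa$ trace in $\mathbb H$, parametrised by half-plane capacity, with $\kappa>0$ and $\kappa\ne8$. Put
$$\theta=\sqrt{8+\kappa},\qquad \alpha=1-\frac{\kappa}{24+2\kappa-8\theta}=\frac{(\theta-4)^2}{2(\theta-2)^2},\qquad \lambda=\frac{\theta(\theta-2)^2}{\kappa}.$$
Then $0<\alpha<1$, and $\alpha\ge1/2$ exactly when $\kappa\le1$.

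Write $\|\gamma\|_{\beta;I}$ for the β-Hölder seminorm on $I$, and
$$\omega_I(\delta)=\sup\{|\gamma(t)-\gamma(s)|:s,t\in I,\ |t-s|\le\delta\}.$$
For $0<\beta<1$ and $\eta\le\beta$, the singular Hölder space $\mathcal C^{\beta,\eta}((0,1])$ of [BFG] is defined by $\|\gamma\|_{\beta;[\varepsilon,1]}=O(\varepsilon^{\eta-\beta})$. Throughout, $I\subset(0,\infty)$ is a nondegenerate compact interval.

**Previous results.**

- Lind [Li] and Johansson Viklund–Lawler [JVL] proved that γ is β-Hölder on $I$ for $\beta<\alpha$, and not for $\beta>\alpha$. Friz–Tran [FT] added moment bounds for $\beta<\alpha$.
- Bellingeri–Friz–Gerencsér [BFG, Theorem 4.2] proved that for $\kappa<1$, $\gamma\in\mathcal C^{\beta,\eta}$ whenever $\beta<\alpha$ and $\eta<1/2$.
- The best previous modulus I know is due to Yuan [Y, Theorem 1.3]:
$$\omega_I(\delta)=O\big(\delta^\alpha(\log1/\delta)^{1/\lambda}\,l(\log1/\delta)^{1/\lambda}\big)$$
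for nondecreasing, slowly varying $l$ with $\int^\infty dx/(x\,l(x))<\infty$. For $\kappa\le1$ he also obtains the modulus $\delta^{1/2}(\log1/\delta)^{p}$ on $[0,1]$, for some $p<1$. He leaves the optimal logarithmic exponent open, and states the expectation that the exponent α is not attained.

Sharp moduli are known for the natural parametrisation [HY], which is a different problem.

**New results.**

**Theorem 1.** Let $\psi:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\inf_x\psi(2x)/\psi(x)>0$. Almost surely,
$$\limsup_{\delta\downarrow0}\frac{\omega_I(\delta)}{\delta^\alpha\,\psi(\log1/\delta)}=\begin{cases}0&\text{if }\int_1^\infty\psi(x)^{-\lambda}x^{-3/2}\,dx<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

In particular, γ is α-Hölder on $I$. The optimal logarithmic exponent is $-1/(2\lambda)$, compared with the previous bound $+1/\lambda$.

**Theorem 2.** For $u\ge1$, $\ \mathbf P(\|\gamma\|_{\alpha;I}>u)\asymp u^{-\lambda}$, with constants depending on κ and $I$.

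**Theorem 3.**

(a) Let $\kappa\le1$ and let $\chi:[1,\infty)\to(0,\infty)$ be nondecreasing. Almost surely,
$$\limsup_{\varepsilon\downarrow0}\frac{\|\gamma\|_{\alpha;[\varepsilon,1]}}{\varepsilon^{1/2-\alpha}\,\chi(\log1/\varepsilon)}=\begin{cases}0&\text{if }\int_1^\infty\chi(x)^{-\lambda}\,dx<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

(b) For every $\kappa\neq8$, almost surely, $\gamma\in\mathcal C^{\beta,\eta}((0,1])$ if and only if $\beta\le\alpha$ and $\eta<1/2$. Moreover, $t\mapsto\gamma(t^2)$ is α-Hölder on $[0,1]$.

We do not treat $\kappa=8$. There our formulas give $\alpha=0$ and $-1/(2\lambda)=-1/4$, which agrees with the exponent of Kavvadias–Miller–Schoug [KMS].

**Method and credit.** We treat the logarithm of the derivative near the tip like a critical branching random walk. Theorem 1 is the analogue of Hu's integral test [H], and the barrier arguments are modelled on Aïdékon–Shi [AS]. Detecting large derivatives through the forward flow of interior points follows [Y]. The martingale and diffusion of §2.2 are forward-flow versions of those in [RS, JVL].

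Two steps avoid logarithmic losses. The upper bound uses a barrier argument at a maximiser that takes the oscillation of the driving function into account. The lower bound conditions in Loewner time, and so needs no two-point estimate.

Constants $c,C$ and those implicit in $\lesssim$ may depend on κ. Area measure is written $d^2z$.

## 2. Preliminaries

### 2.1 Deterministic estimates

Let $U=\sqrt\kappa B$, with filtration $(\mathcal F_t)$, and let $\partial_tg_t=2/(g_t-U_t)$, $g_0(z)=z$. For $t$ less than the swallowing time $T_z$ of $z\in\mathbb H$, set
$$Z_t=X_t+iY_t=g_t(z)-U_t,\quad \Upsilon_t=\frac{Y_t}{|g_t'(z)|},\quad \ell_t=-\log Y_t,\quad J_t=\operatorname{arsinh}\frac{X_t}{Y_t}.$$
Let $f_t$ be the inverse of $z\mapsto Z_t(z)$. By [RS], $\gamma(t)=\lim_{y\downarrow0}f_t(iy)$ exists and is continuous, and γ is simple if $\kappa\le4$. Define
$$V(t,\xi)=\lambda\log\big((\operatorname{Im}\xi)^{1-2\alpha}|f_t'(\xi)|\big),\qquad V_t(z)=V(t,Z_t(z))=\lambda\log(\Upsilon_tY_t^{-2\alpha}).$$
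Under the substitution $\xi=Z_t(z)=e^{-\ell}(\sinh J+i)$,
$$\Upsilon_t(z)^{-2}\,d^2z=(\operatorname{Im}\xi)^{-2}\,d^2\xi=\cosh J\,dJ\,d\ell.\tag{1}$$
Let $d_{\mathbb H}$ denote hyperbolic distance.

**Lemma 1.** There is $C_0=C_0(\kappa)$ with the following properties.

(a) $|V(t,\xi)-V(t,\xi')|\le C_0\,d_{\mathbb H}(\xi,\xi')$, and $|V_t(z)-V(t,iY_t)|\le C_0|J_t|$.

(b) If $R\ge2$, $0\le t-s\le R^2y^2$ and $|U_t-U_s|\le Ry$, then
$$V(t,iy)\le V(s,iy)+C_0\log R,\qquad |f_t(iy)-f_s(iy)|\le R^{C_0}y|f_s'(iy)|.$$

(c) $|f_t(\xi)-f_t(\xi')|\ge\exp\big(-2t/(\operatorname{Im}\xi\operatorname{Im}\xi')\big)\,|\xi-\xi'|$.

*Proof.* Part (a) is Koebe's distortion theorem together with $d_{\mathbb H}(Z_t,iY_t)\le2|J_t|$.

For (b), write $f_t(iy)=f_s(\xi)$. Between times $s$ and $t$ the flow carries ξ to $iy$. Along it, $-4\le\partial_uY^2\le0$ and $|\partial_u\operatorname{Re}g|\le1/y$. Hence $y\le\operatorname{Im}\xi\le3Ry$ and $|\operatorname{Re}\xi|\le2R^2y$, so $d_{\mathbb H}(\xi,iy)\lesssim\log R$. The Schwarz lemma for $f_s^{-1}\circ f_t$ gives $|f_t'(iy)|\le3R|f_s'(\xi)|$. Now apply the distortion theorem to $f_s$, integrating along the geodesic from $iy$ to ξ for the second bound.

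Part (c) follows from $\big|\partial_u\log|g_u(z)-g_u(w)|\big|\le2/(Y_u(z)Y_u(w))$. ∎

### 2.2 A change of measure

Fix $z$. We call ℓ the *scale*, and write $J[\ell]$, $V[\ell]$, etc. for values at the time when $\ell_t=\ell$. Itô's formula gives, for a standard Brownian motion $W$,
$$dt=\tfrac12e^{-2\ell}\cosh^2J\,d\ell,\qquad dJ=(2-\tfrac\kappa4)\tanh J\,d\ell+\sqrt{\kappa/2}\,dW,\tag{2}$$
$$d\log\Upsilon=-2\operatorname{sech}^2J\,d\ell,\qquad dV=2\lambda(\alpha-\operatorname{sech}^2J)\,d\ell.\tag{3}$$
So $V$ is $2\lambda$-Lipschitz in the scale. Also $\ell_t\to\infty$ as $t\uparrow T_z$: otherwise $T_z=\infty$, while (2) would keep $J$ and $t$ bounded.

Put
$$a=\frac{4(4-\theta)}\kappa,\qquad \zeta=\frac{2(\theta-2)(4-\theta)}\kappa,\qquad \mu=\frac{(\theta-4)^2}4>0.$$
Substituting $\kappa=\theta^2-8$ verifies
$$2\lambda(1-\alpha)=4-\tfrac{\kappa a}4,\qquad 2\lambda\alpha=a\big(2-\tfrac\kappa4-\tfrac{\kappa a}4\big),\tag{4}$$
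$$\zeta=2-\lambda(1-2\alpha)\le a,\qquad \mu=\tfrac{\kappa a}2+\tfrac\kappa4-2,\qquad \alpha=\frac{\mu}{\mu+\kappa/4}.\tag{5}$$
By (2)–(4), the process
$$M=\Upsilon^{-2}e^{V}(\cosh J)^{-a}$$
satisfies $dM=-a\sqrt{\kappa/2}\,M\tanh J\,dW$. Since $\tanh$ is bounded, $M$ is a true martingale in the scale parameter. Its value at time zero is
$$M_0(z)=|z|^{-\zeta}(\operatorname{Im}z/|z|)^{a-\zeta}\le|z|^{-\zeta}.$$

Let $\mathbf P^z$ be the law of the flow up to $T_z$, weighted by $M/M_0$. For a stopping time τ and an $\mathcal F_\tau$-measurable $F\ge0$,
$$\mathbf E[M_\tau F;\tau<T_z]=M_0(z)\,\mathbf E^z[F;\tau<T_z].\tag{6}$$
The corresponding identity also holds conditionally on an earlier stopping time. By Girsanov's theorem, under $\mathbf P^z$,
$$dJ=-\mu\tanh J\,d\ell+\sqrt{\kappa/2}\,dW^*,\qquad dX=(2-\kappa a)\frac{X}{|Z|^2}\,dt-\sqrt\kappa\,dB^*,\tag{7}$$
where $W^*$ and $B^*$ are Brownian motions in the respective clocks.

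### 2.3 An embedded random walk

Let $\mathbf Q_j$ be the law of the diffusion $(J_r)_{r\ge0}$ in (7) started at $j$, where $r$ is elapsed scale. The increment of $V$ is
$$A_r=2\lambda\int_0^r(\alpha-\operatorname{sech}^2J_u)\,du.$$
Let $r_0$ be the first zero of $J$, and let $r_{k+1}$ be the first zero after $r_k+1$. Set
$$S_k=A_{r_0}-A_{r_k},\qquad \Delta_k=r_k-r_{k-1}+\max_{[r_{k-1},r_k]}|J|.$$
We call $[r_{k-1},r_k]$ block $k$. The blocks are i.i.d. and independent of the path up to $r_0$, and $|S_k-S_{k-1}|\le2\lambda\Delta_k$.

Outside $[-1,1]$, compare $|J|$ with a Brownian motion with constant negative drift. This shows that $\Delta_1$ has an exponential moment, and that $r_0$ has mean at most $C(1+|j|)$.

By (5), with $c_0=2\lambda/(\mu+\kappa/4)$, the process $A+c_0\log\cosh J$ is a martingale with bracket $\frac\kappa2c_0^2\int\tanh^2J\,dr$. Optional stopping shows that $S$ is a centred random walk with finite positive variance.

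Let $\nu_x=\min\{k:x+S_k<0\}$. Every centred walk with finite positive variance satisfies, for $x,u,n\ge0$,
$$\mathbf P(\nu_0>n)\gtrsim(1+n)^{-1/2},\qquad \mathbf P(\nu_x>n)\lesssim(1+x)(1+n)^{-1/2},\tag{8}$$
$$\mathbf P(\nu_0>n,\ S_n\le u)\lesssim(1+u)^2(1+n)^{-3/2},\tag{9}$$
$$\sum_{k\ge0}\mathbf P(\nu_x>k,\ x+S_k\le u)\lesssim(1+u)^2.\tag{10}$$
See [K] for (8), and [AS, Lemmas 2.2 and 2.6] for (9) and (10).

**Lemma 2.** For $x\ge0$ and $N\ge1$,
$$\mathbf Q_j\big(A_r\le x\text{ at every zero }r<N\text{ of }J\big)\lesssim(1+x+|j|)N^{-1/2}.$$

*Proof.* Let $n=\lfloor cN\rfloor$ with $c$ small. By the Markov and Chebyshev inequalities, $\mathbf Q_j(r_n\ge N)\lesssim(1+|j|)/N$. If $r_n<N$, the event forces $S_k\ge-x-2\lambda r_0$ for all $k\le n$. Condition on $r_0$ and apply (8). ∎

## 3. Upper bounds

By scaling and a finite covering, it suffices to treat $I=[1,4]$.

A *grid point of level* $n\ge0$ is a pair $(t,y)$ with $y=2^{-n}$ and $t\in y^2\mathbb Z\cap[1,4)$. Set
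$$R(t,y)=2+y^{-1}\max_{t\le u\le t+y^2}|U_u-U_t|,\qquad \hat V(t,y)=V(t,iy)+C_1\log R(t,y).$$
By Lemma 1(b), we can fix $C_1$ so that for $u\in[t,t+y^2]$,
$$V(u,iy)\le\hat V(t,y),\qquad |f_u(iy)-f_t(iy)|\le y^{2\alpha}e^{\hat V(t,y)/\lambda}.\tag{11}$$
Let $\Lambda_N$ be the supremum of $\hat V$ over all grid points of level at least $N$. For $y=2^{-N}$ and $u\in[1,4]$, Lemma 1(a) and (11) give
$$|\gamma(u)-f_u(iy)|\le\int_0^yv^{2\alpha-1}e^{V(u,iv)/\lambda}\,dv\lesssim y^{2\alpha}e^{\Lambda_N/\lambda}.\tag{12}$$
Combining (11) and (12),
$$\omega_{[1,4]}(4^{-N})\lesssim4^{-N\alpha}e^{\Lambda_N/\lambda}.\tag{13}$$

Let $\sigma_N(z)$ be the first $t\in[1,4]$ with $t<T_z$, $|J_t|\le1$ and $Y_t\le2^{1-N}$. It is infinite if there is no such time.

**Proposition 3.** Let $\Omega_0$ be an event. Let $G_z\in\mathcal F_{\sigma_N(z)}$ be a jointly measurable family with
$$\Omega_0\cap\{\sigma_N(z)<\infty\}\subset G_z\subset\{\sigma_N(z)<\infty\}.$$
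Then for all $x\in\mathbb R$, with $C=C(\kappa)$,
$$\mathbf P(\Omega_0,\ \Lambda_N>x)\le Ce^{-x}\int_{\mathbb H}|z|^{-\zeta}\,\mathbf P^z(G_z)\,d^2z.$$

*Proof.* Let Λ be the maximum of $\hat V$ over the levels $N,\dots,N'$, and let $\Omega_m'=\Omega_0\cap\{m-1<\Lambda\le m\}$. It suffices to bound $\mathbf P(\Omega'_m)$ by $Ce^{-m}$ times the integral, uniformly in $N'$. We then sum over integers $m>x$ and let $N'\to\infty$.

*Step 1: a barrier at the maximiser.* Let $B_y$ be the disc with centre $iy$ and radius $y/4$. On $\Omega'_m$, let $(t,y)$ be a maximiser and let $z\in f_t(B_y)$. Then $\sigma:=\sigma_N(z)\le t$, so $G_z$ holds.

For $u\in[\sigma,t]$, $Y_u$ is within a factor 2 of some $2^{-n}$ with $N\le n\le N'$. By (11) and Lemma 1(a), there is $C_2=C_2(\kappa)$ such that $h_u:=m+C_2-V_u(z)$ satisfies
$$h_u>0\ \text{ whenever }u\in[\sigma,t]\text{ and }|J_u|\le1,\qquad h_t\le2C_2+C_1\log R(t,y).$$

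For an arbitrary point $z$, let $\bar\sigma$ be the first time $u\ge\sigma$ with $|J_u|\le1$ and $h_u\le0$. Call a grid point $(t,y)$ with level in $[N,N']$ a *visit* if $t<\bar\sigma\wedge T_z$ and $Z_t(z)\in B_y$. Thus on $\Omega'_m$ the maximiser is a visit for every $z\in f_t(B_y)$.

By (1), $\int_{f_t(B_y)}\Upsilon_t^{-2}d^2z$ is an absolute positive constant. The variable $R(t,y)$ is independent of $\mathcal F_t$ and has a fixed law with Gaussian tail. Hence $p(v)=\mathbf P(2C_2+C_1\log R\ge v)$ decays faster than any exponential. Summing over grid points and using (6),
$$\begin{aligned}\mathbf P(\Omega'_m)&\lesssim\int\mathbf E\Big[1_{G_z}\sum_{\text{visits}}\Upsilon_t^{-2}p(h_t)\Big]d^2z\\&\lesssim e^{-m}\int|z|^{-\zeta}\,\mathbf E^z\Big[1_{G_z}\sum_{\text{visits}}e^{h_t}p(h_t)\Big]d^2z.\end{aligned}\tag{14}$$

*Step 2: counting visits.* There are $L,c,p_0>0$ such that for every starting point $j\in[-1,1]$,
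$$\mathbf Q_j\Big(\max_{[0,1]}|J|\le L,\ |J_1|\le1,\ A_1\ge c\Big)\ge p_0.$$
Indeed, $J$ can move quickly to the region $\operatorname{sech}^2J<\alpha/2$, stay there, and return at the end. The drift is bounded, so Girsanov's theorem gives a uniform lower bound for such a tube of paths.

Let $k\ge1$ and consider a visit with $h_t\le k$. Concatenate $\lceil k/c\rceil$ of these events. With conditional $\mathbf P^z$-probability at least $e^{-Ck}$, the time $\bar\sigma$ is reached within $\lceil k/c\rceil$ units of scale, with $|J|\le L$ throughout.

During this stretch only $O(k)$ levels occur. By (2), for each of them the time interval on which $Y\in[3y/4,5y/4]$ has length $O(y^2)$. So there are at most $Ck$ further visits.

The successive visits with $h_t\le k$ occur at stopping times. Given $\mathcal F_\sigma$, their number is therefore dominated by $Ck$ times a geometric variable of mean $e^{Ck}$. Since $h_t>0$ at every visit, the last sum in (14) has conditional mean at most
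$$\sum_{k\ge1}e^kp(k-1)\,Cke^{Ck}<\infty.\qquad∎$$

### The upper bound in Theorem 2

We claim that
$$\int_{\mathbb H}|z|^{-\zeta}\,\mathbf P^z(\sigma_0(z)<\infty)\,d^2z<\infty.$$
At time $\sigma_0$ we have $|Z|<4$. While $|Z|\ge4$, the drift of $Z$ under $\mathbf P^z$ is bounded. So the probability is $O(e^{-c|z|^2})$, which handles large $z$. If $\kappa>1$, then $\zeta<2$, which handles small $z$.

If $\kappa\le1$, then $\zeta\ge2$, $\kappa\zeta\le2$ and $\kappa a\ge4$. Let $\Phi_t=|Z_t|^2+t$. By (7), the drift of $\Phi^{\zeta/2}$ is $\frac\zeta2\Phi^{\zeta/2-1}$ times
$$1+\kappa+(4-2\kappa a)\frac{X^2}{|Z|^2}-4\frac{Y^2}{|Z|^2}+\kappa(\zeta-2)\frac{X^2}{\Phi}\ \le\ 1+\kappa-4+2-2\kappa<0.$$
Thus $\Phi^{\zeta/2}$ is a nonnegative local supermartingale on $[0,T_z)$, and
$$\mathbf P^z(\sigma_0<\infty)\le\mathbf P^z(T_z>1)\le|z|^\zeta.$$
This proves the claim.

Proposition 3, with $\Omega_0$ the whole space, now gives
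$$\mathbf P(\Lambda_0>x)\lesssim e^{-x}.\tag{15}$$
By (13), $\|\gamma\|_{\alpha;[1,4]}\lesssim e^{\Lambda_0/\lambda}$, which proves the upper bound. ∎

### The convergent case of Theorem 1

First we show that almost surely
$$\sup_{0\le t\le4,\ y>0}\ \frac{V(t,iy)}{1+|\log(4t+y^2)|}<\infty.\tag{16}$$
For $y^2\ge t/4$, this follows from the Schwarz bound $|f_t'(iy)|\le\sqrt{y^2+4t}/y$. For $t\in[4^{-j},4^{1-j}]$ and $y\le2^{-j}$, scaling gives $V(t,iy)\le\Lambda^{(j)}+C(1+j)$, where $\Lambda^{(j)}$ has the law of $\Lambda_0$. Then (15) and Borel–Cantelli give (16).

Let $\mathcal A_K=\{z\in\mathbb H:|z|\le K\}$ if $\kappa>1$, and $\mathcal A_K=\{z\in\mathbb H:1/K\le|z|\le K\}$ if $\kappa\le1$. For $K\ge4$, let $\Omega_K$ be the event that both of the following hold.

1. For $N\ge K$, $\sigma_N(z)<\infty$ implies $z\in\mathcal A_K$.
2. For all $z$, $V_t(z)\le K(1+|\log\operatorname{Im}z|)$ at every $t\le4$ with $t<T_z$ and $J_t(z)=0$.

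Then $\mathbf P(\Omega_K)\to1$ as $K\to\infty$. For condition 1, (12) and Lemma 1(a) show that points with $\sigma_N(z)<\infty$ lie within $C4^{-N\alpha}e^{\Lambda_0/\lambda}$ of the compact set $\gamma[1,4]$. This set avoids 0 when $\kappa\le1$. Condition 2 follows from (16), because
$$(\operatorname{Im}z)^2\le4t+Y_t^2\le16+(\operatorname{Im}z)^2.$$

For $N\ge K$, let $G_z$ be the event that $z\in\mathcal A_K$, that $\sigma_N(z)<\infty$, and that condition 2 holds for $z$ up to time $\sigma_N(z)$. For $z\in\mathcal A_K$, both $|V_0(z)|$ and $|J_0(z)|$ are at most $C_K(1+|\log\operatorname{Im}z|)$.

If $|\log\operatorname{Im}z|\le N/4$, then at least $N/4$ units of scale elapse before $\sigma_N(z)$. Lemma 2 gives
$$\mathbf P^z(G_z)\le C_K(1+|\log\operatorname{Im}z|)N^{-1/2}.$$
For the other $z$ this bound is trivial. Since $|z|^{-\zeta}(1+|\log\operatorname{Im}z|)$ is integrable on $\mathcal A_K$, Proposition 3 yields
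$$\mathbf P(\Omega_K,\ \Lambda_N>x)\le C_Ke^{-x}N^{-1/2}\qquad(N\ge K,\ x\in\mathbb R).$$

The integral in Theorem 1 converges exactly when $\sum_j\psi(2^j)^{-\lambda}2^{-j/2}$ does. In that case, take $N=2^j$ and $x=\lambda\log(\epsilon\psi(2^j))$ and apply Borel–Cantelli. Letting $K\to\infty$ and $\epsilon\to0$ gives $e^{\Lambda_{2^j}/\lambda}=o(\psi(2^j))$ almost surely. The conclusion follows from (13), the monotonicity of $\Lambda_N$, and the doubling condition on ψ. ∎

## 4. Producing large increments

We treat two settings together. Each has a barrier $b$, a finite index set $\mathcal S$, and a number Π.

- **Setting A.** The function $b:\mathbb R\to(-\infty,0]$ is continuous, piecewise linear and nonincreasing. It vanishes on $(-\infty,1]$, and $|b'(x)|\le C_b/x$ for $x>1$. The set $\mathcal S$ consists of powers of 2, and
$$\Pi:=\sum_{N\in\mathcal S}e^{-b(N)}N^{-1/2}\le2.$$
- **Setting B.** The barrier is a constant, $b\equiv x\ge0$. Here $\mathcal S=\{0\}$, $\Pi=e^{-x}$ and $C_b=0$.

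In this section constants may depend on $C_b$, but not on $\mathcal S$ or $x$. In Setting A we assume that $\min\mathcal S$ exceeds a sufficiently large constant.

**Proposition 4.** There are constants $c,T_0>0$ and a compact set $\mathcal D'\subset\mathbb H$ with the following property. With probability at least $c\Pi$, there exist $0\le s<t\le T_0$ such that $t-s\le e^{-2\min\mathcal S}$, both $\gamma(s)$ and $\gamma(t)$ lie in $\mathcal D'$, and
$$|\gamma(t)-\gamma(s)|\ge c\,(t-s)^\alpha\exp\Big(\tfrac1\lambda\,b\big(\log\tfrac1{t-s}\big)\Big).$$

Let $\mathcal D$ be the disc with centre $i/2$ and radius $1/4$. For $z\in\mathcal D$ we have $0<\ell_0<2$, $|J_0|\le1$, $|V_0|\lesssim1$ and $M_0\asymp1$. Define the distance to the barrier by
$$D_t(z)=b(\ell_t(z))-V_t(z).$$
Fix
$$\Gamma>\max\{2(2\lambda+C_b),\ 4C_0,\ 4|a|+C_0+4\}.\tag{17}$$
Then $D[\ell]$ is $(\Gamma/2)$-Lipschitz in ℓ.

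### 4.1 A one-point estimate

**Lemma 5.** There is a constant $K$ such that for each $z\in\mathcal D$ and $N\in\mathcal S$ there is a stopping scale $\rho=\rho_N(z)\in[\ell_0,\infty]$ with
$$\mathbf P^z(\rho<\infty)\ge K^{-1}(1+N)^{-1/2}.$$
On $\{\rho<\infty\}$ the following hold.

(i) $J[\rho]=0$ and $|D[\rho]|\le K$. In Setting A, also $N\le\rho\le KN$.

(ii) $\Gamma|J[\ell]|\le D[\ell]+K$ and $|J[\ell]|\le K+\ell/2$ for $\ell_0\le\ell\le\rho$.

(iii) $\int_{\ell_0}^\rho e^{-D[\ell]/8}\,d\ell\le K$.

*Proof.* We impose a list of requirements, and set $\rho=\infty$ if any of them fails.

First require that $J$ hits 0 within one unit of scale without leaving $[-2,2]$. This has probability bounded below and is independent of the later blocks. With $C_3=\Gamma+2\lambda$, on block $k+1$ we then have
$$D[\ell]-\Gamma|J[\ell]|\ge b(\ell)+S_k-C_3\Delta_{k+1}-C.\tag{18}$$
At the end of block $k$ we have $D[\ell]=b(\ell)+S_k+O(1)$.

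*Descent.* For $v\ge0$, put $H_k=v+S_k$. Call the descent from $v$ *good* if
$$2C_3\Delta_{k+1}\le H_k+K_0\ \text{ for all }k<\nu_v,\qquad \sum_{k<\nu_v}e^{-H_k/32}\le K_0.$$
By (10), the first condition fails with probability at most
$$C\sum_{u\ge0}(u+2)^2\,\mathbf P(2C_3\Delta_1>u+K_0),$$
and the sum in the second has bounded mean. So for large $K_0$ the descent is good with probability at least $3/4$, uniformly in $v$. Also $\nu_v<\infty$ almost surely.

On a good descent, $H_k-C_3\Delta_{k+1}\ge(H_k-K_0)/2$ for $k<\nu_v$. Consequently
$$H_k-C_3\Delta_{k+1}\ge-K_0,\qquad -K_0\le H_{\nu_v}<0,\qquad \sum_{k<\nu_v}\Delta_{k+1}e^{-(H_k-C_3\Delta_{k+1})/8}\lesssim1.\tag{19}$$

*Setting B.* Require a good descent from $x$, and $\Delta_k\le K_0+k/2$ for all $k\le\nu_x$. For large $K_0$, both hold with probability at least $1/2$. Let ρ be the scale at the end of block $\nu_x$. Then (i)–(iii) follow from (18), (19) and $r_k\ge k$.

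*Setting A.* Let $F$ be the event that $\nu_0>N$ and
$$S_k\ge k^{1/8}-K_0,\qquad \Delta_k\le K_0+k^{1/10}\qquad(1\le k\le N).$$
Apply the Markov property at step $k$, together with (8) and (9). The probability that $\nu_0>N$ and one of these conditions fails at step $k$ is at most
$$C\Big(k^{-9/8}1_{\{k\ge K_0^8\}}+k\,e^{-c(K_0+k^{1/10})}\Big)(N-k+1)^{-1/2}.$$
For the second term we used $1+|S_k|\le(1+|S_{k-1}|)(1+2\lambda\Delta_k)$.

The large bracket is at most $\epsilon(K_0)k^{-17/16}$, where $\epsilon(K_0)\to0$ as $K_0\to\infty$. The sum over $k$ is therefore at most $C\epsilon(K_0)N^{-1/2}$. By (8), $F$ has probability at least $c_1N^{-1/2}$ when $K_0$ is large.

Since $b(N)\ge-C_b\log N$, on $F$ we have $v:=S_N+b(N)\ge0$ for large $N$. Require $F$, followed by a good descent from $v$. Let $n$ be the total number of blocks used, and let ρ be the scale at the end of block $n$. Then $\rho\ge N$.

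We have $S_k\ge0$ for all $k<n$. By (8), the further requirement $n\le K_1N$ costs probability at most $C(K_1N)^{-1/2}$. By Chebyshev's inequality, also requiring $\rho\le CK_1N$ costs $O(1/N)$. For large $K_1$ and $N$, a probability of order $N^{-1/2}$ remains.

On block $k\le N$ we have $\ell\lesssim k^2$, so (18) gives $D-\Gamma|J|\ge\frac12k^{1/8}-C$. On the later blocks $\ell\asymp N$, so $b(\ell)=b(N)+O(1)$ and (19) applies. This proves (i), (iii) and the first bound in (ii). The second bound in (ii) follows from the first, because $D[\ell]\le C+\Gamma\ell/2$. ∎

### 4.2 Control at finer scales

**Lemma 6.** There are $u_0\in(0,1/8)$, $K'<\infty$, and an event $\mathcal H$ of positive probability, depending only on $U|_{[0,1/8]}$, on which:

- $\max_{[0,1/8]}|U|\le K'$ and $|\gamma(1/8)-\gamma(u_0)|\ge1/K'$;
- $\gamma(u_0)$, $\gamma(1/8)$ and all $f_{1/8}(iv)$, $0<v\le1$, lie within hyperbolic distance $K'$ of $i$;
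- $V(1/8,iv)\le K'+\log v$ for $0<v\le1$.

*Proof.* The trace is continuous, starts at 0, and is not contained in $\mathbb R$. So there are two rational times at which, with positive probability, it takes distinct values in $\mathbb H$. By scaling, take these times to be $u_0$ and $1/8$. On this event the first two items hold with a finite random $K'$.

For the third item we use [JVL, Lemma 4.1]. It states that for $r<\frac12+\frac4\kappa$ and $t\ge1$,
$$\mathbf E|f_{t^2}'(i)|^{r(1+\kappa/4)-\kappa r^2/8}\lesssim t^{-(r-\kappa r^2/8)}.$$
The value $r=4(\theta-2)/\kappa$ is admissible because $\kappa\ne8$, and it gives the exponents λ and ζ. By scaling and (5), $\mathbf Ee^{V(1/8,iv)}\lesssim v^2$ for small $v$. Borel–Cantelli along $v=2^{-n}$ and Lemma 1(a) give the third item almost surely, with a finite random $K'$. Finally choose a large deterministic $K'$. ∎

### 4.3 Proof of Proposition 4

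For $z\in\mathcal D$ and $N\in\mathcal S$, let $\tau=\tau(z,N)$ be the time at which $z$ reaches the scale $\rho=\rho_N(z)$. Put $y=e^{-\rho}$ and $\tau'=\tau+y^2/8$. Both are stopping times, taken to be infinite if $\rho=\infty$. Note that $Z_\tau(z)=iy$.

Let $E(z,N)\in\mathcal F_{\tau'}$ be the event that $\rho<\infty$ and the rescaled driving function $u\mapsto(U_{\tau+y^2u}-U_\tau)/y$ satisfies $\mathcal H$. Denote the maps and trace of this driving function by $\tilde f$ and $\tilde\gamma$. Define
$$\mathcal N=\sum_{N\in\mathcal S}\int_{\mathcal D}\Upsilon_{\tau(z,N)}(z)^{-2}\,1_{E(z,N)}\,d^2z.$$
By Lemma 5(i),
$$\Upsilon_\tau^{-2}=M_\tau e^{-V_\tau}\asymp M_\tau e^{-b(N)}.\tag{20}$$
The strong Markov property, (6) and Lemma 5 give
$$\Pi\lesssim\mathbf E\mathcal N<\infty.\tag{21}$$

**Step 1: the expected future contribution.** For a stopping time $t$, let $\mathcal N_t$ be the part of $\mathcal N$ coming from pairs $(w,N)$ with $\tau'(w,N)\ge t$. We claim that on $\{t<\infty\}$,
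$$\mathbf E[\mathcal N_t\mid\mathcal F_t]\lesssim\int_0^\infty\exp\Big(\tfrac14\big(V(t,ie^{-\ell})-b(\ell)\big)\Big)\,d\ell.\tag{22}$$
Fix $w\in\mathcal D$. Only points with $t<T_w$ contribute, since $Y_{\tau'}^2\ge y^2/2$. Write $\ell,J,D,\Upsilon,M$ for the values belonging to $w$ at time $t$.

*Terms with $\tau(w,N)\ge t$.* By Lemma 5(ii), these vanish unless $D+K\ge\Gamma|J|$. By (20) and (6), the term $N$ has conditional mean at most
$$CMe^{-b(N)}\,\mathbf P^w(\ell\le\rho_N<\infty\mid\mathcal F_t).$$
In Setting B, bound the probability by 1. In Setting A there are three ranges.

- If $N<\ell/K$, the probability is zero.
- There are $O(1)$ powers of 2 with $\ell/K\le N\le2\ell$, and for them $b(N)=b(\ell)+O(1)$.
- If $N>2\ell$, Lemma 5(ii) forces $V\le b(\ell)+K$ for the next $N/2$ units of scale. By Lemma 2, the probability is $O((1+|D|)N^{-1/2})$.

In Setting A we have $\Pi\le2\le2e^{-b(\ell)}$. So in both settings the sum over $N$ is at most
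$$CMe^{-b(\ell)}(1+|D|)=C\,\Upsilon^{-2}e^{-D}(1+|D|)(\cosh J)^{-a}.$$
Since $D+K\ge\Gamma|J|$, this is at most
$$C\,\Upsilon^{-2}\exp\big(-D/4-(\Gamma/4-|a|)|J|\big).\tag{23}$$

*Terms with $\tau(w,N)<t\le\tau'(w,N)$.* On $E(w,N)$ we have $y^2/2\le Y_t^2\le y^2$ and $|X_t|\le(K'+1)y$. Hence $|J|$, $|D|$ and $|\ell-\rho_N|$ are bounded. In particular, only $O(1)$ values of $N$ are possible. Since Υ decreases in time, these terms are also bounded by (23).

By Lemma 1(a), $-D\le V(t,ie^{-\ell})-b(\ell)+C_0|J|$. Integrate (23) over $w$ using (1). The integral over $J$ converges by (17), which proves (22).

**Step 2: on $E(z,N)$, the right side of (22) at $t=\tau'(z,N)$ is bounded by a constant.** In this step all flow quantities refer to $z$.

First let $\ell\in[\ell_0,\rho]$. Let $s$ be the time of scale ℓ, and put $R_0=\exp((D[\ell]+K)/\Gamma)\ge1$. Lemma 5(ii) and the Lipschitz bound on $D$ give, for $\ell\le\ell'\le\rho$,
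$$|J[\ell']|\le\log R_0+\tfrac12(\ell'-\ell),\qquad\text{so}\qquad |Z[\ell']|\le R_0e^{-\ell}e^{-(\ell'-\ell)/2}.$$
Integrate the identities $dt=\frac12|Z|^2d\ell$ and $dU=X\,d\ell-dX$, and add the interval $[\tau,\tau']$. This gives
$$\tau'-s\le R_0^2e^{-2\ell},\qquad |U_{\tau'}-U_s|\le(3+K')R_0e^{-\ell}.$$
By Lemma 1(a) and (b),
$$V(\tau',ie^{-\ell})\le V[\ell]+2C_0\log R_0+C.$$
Since $\Gamma>4C_0$, it follows that
$$V(\tau',ie^{-\ell})-b(\ell)\le-\tfrac12D[\ell]+C.$$
By Lemma 5(iii), the range $[\ell_0,\rho]$ contributes $O(1)$. The range $[0,\ell_0]$ also contributes $O(1)$, by Lemma 1(a) and the case $\ell=\ell_0$.

Now let $\ell>\rho$ and $v=e^{\rho-\ell}$. Then $f_{\tau'}(iyv)=f_\tau(y\tilde f_{1/8}(iv))$. The chain rule, Lemma 6 and the distortion theorem give
$$V(\tau',ie^{-\ell})\le V(\tau,iy)+C+\log v\le b(\rho)+C-(\ell-\rho).$$
Also $b(\ell)\ge b(\rho)-(\ell-\rho)/2$. This is trivial in Setting B, and in Setting A it holds because $\rho\ge\min\mathcal S\ge2C_b$. So this range contributes $O(1)$ as well.

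**Step 3: conclusion.** Order the pairs in $\mathcal N^2$ by their times $\tau'$. Steps 1 and 2 give
$$\mathbf E\mathcal N^2\le2\sum_N\int_{\mathcal D}\mathbf E\Big[\Upsilon_\tau(z)^{-2}1_{E(z,N)}\,\mathbf E[\mathcal N_{\tau'}\mid\mathcal F_{\tau'}]\Big]d^2z\lesssim\mathbf E\mathcal N.$$
By Cauchy–Schwarz and (21),
$$\mathbf P(\mathcal N>0)\ge(\mathbf E\mathcal N)^2/\mathbf E\mathcal N^2\gtrsim\Pi.$$

If $\mathcal N>0$, some $E(z,N)$ holds. Take $s=\tau+u_0y^2$ and $t=\tau'$. By (2) and the second bound in Lemma 5(ii), $t\le T_0$ for a constant $T_0$. Also $t-s\le y^2\le e^{-2\min\mathcal S}$.

We have $\gamma(s)=f_\tau(y\tilde\gamma(u_0))$ and $\gamma(t)=f_\tau(y\tilde\gamma(1/8))$. By the Schwarz–Pick lemma, both points are within hyperbolic distance $K'$ of $z=f_\tau(iy)$. So they lie in a fixed compact set $\mathcal D'\subset\mathbb H$.

Finally, Koebe's distortion and one-quarter theorems give
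$$|\gamma(t)-\gamma(s)|\gtrsim y|f_\tau'(iy)|=y^{2\alpha}e^{V_\tau(z)/\lambda}\gtrsim(t-s)^\alpha e^{b(\rho)/\lambda}.$$
Since $b$ is nonincreasing and $\rho\le\log\frac1{t-s}$, the proposition follows. ∎

## 5. Completion of the proofs

Let $\tilde\gamma$ now be the trace driven by $u\mapsto(U_{r+r'u}-U_r)/\sqrt{r'}$. It is an SLE$_\kappa$, and $\gamma(r+r'u)=f_r(\sqrt{r'}\tilde\gamma(u))$ whenever $\tilde\gamma(u)\in\mathbb H$. If $\tilde\gamma(s)$ and $\tilde\gamma(t)$ lie in a compact set $L\subset\mathbb H$, Lemma 1(c) gives
$$|\gamma(r+r't)-\gamma(r+r's)|\ge e^{-C_Lr/r'}\sqrt{r'}\,|\tilde\gamma(t)-\tilde\gamma(s)|.\tag{24}$$

### The lower bound in Theorem 2

Write $I=[r,r+r'T_0]$. Apply Proposition 4 to $\tilde\gamma$ in Setting B, with $x=\lambda\log(C_Iu)$ and $C_I$ large. By (24), $\|\gamma\|_{\alpha;I}>u$ with probability at least $c_Iu^{-\lambda}$. ∎

The event used here depends only on the increments of $U$ over $I$, a fact we use for Theorem 3.

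### The divergent case of Theorem 1

Normalise $\psi(1)=1$ and set
$$w_j=\min\{\psi(2^j)^{-\lambda},2^{j/2}\},\qquad P_j=\sum_{i=0}^jw_i2^{-i/2},\qquad \tilde w_j=\max_{0\le i\le j}\frac{w_i}{P_i}.$$
Divergence of the integral gives $P_j\to\infty$, and hence $w_j\uparrow\infty$. Therefore $\tilde w_j=o(w_j)$. Moreover,
$$\tilde w_0=1,\qquad \tilde w_j\le\tilde w_{j+1}\le C\tilde w_j,\qquad \tilde w_j\le2^{j/2}.$$
By the Abel–Dini theorem, $\sum_j\tilde w_j2^{-j/2}\ge\sum_jw_j2^{-j/2}/P_j=\infty$.

Define $b(2^j)=-\log\tilde w_j$, interpolate linearly, and put $b=0$ on $(-\infty,1]$. This is a barrier for Setting A. The function $\varphi(\delta)=\delta^\alpha e^{b(\log1/\delta)/\lambda}$ satisfies
$$\frac{\varphi(\delta)}{\delta^\alpha\psi(\log1/\delta)}\to\infty\qquad(\delta\downarrow0).\tag{25}$$
The series $\sum_je^{-b(2^j)}2^{-j/2}$ diverges and its terms are at most 1. So there are sets $\mathcal S$ with $1\le\Pi\le2$ and with $\min\mathcal S$ arbitrarily large.

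Let $\mathcal E_T\in\mathcal F_T$ be the event that there are times $s_n<t_n\le T$ with $t_n-s_n\to0$, with all $\gamma(s_n),\gamma(t_n)$ in some compact subset of $\mathbb H$, and with
$$\inf_n|\gamma(t_n)-\gamma(s_n)|/\varphi(t_n-s_n)>0.$$
Proposition 4 and the reverse Fatou lemma give $\mathbf P(\mathcal E_{T_0})>0$.

We finish with the zero–one argument of [JVL]. For each fixed $q>0$ we have $\varphi(q\delta)\asymp\varphi(\delta)$, so by scaling $\mathbf P(\mathcal E_T)$ does not depend on $T$. The events decrease as $T\downarrow0$. Blumenthal's law therefore gives $\mathbf P(\mathcal E_T)=1$ for all $T>0$.

Apply this to $\tilde\gamma$ with $r=\min I$, $r'=1$ and $T=|I|$. By (24), $\limsup_{\delta\downarrow0}\omega_I(\delta)/\varphi(\delta)>0$ almost surely. Now (25) completes the proof. ∎

### Proof of Theorem 3

For any continuous path $g$ and any $q>1$,
$$\|g\|_{\beta;[q^{-j},1]}\le C_{\beta,q}\max_{1\le i\le j}\|g\|_{\beta;[q^{-i},q^{1-i}]}.\tag{26}$$
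To see this, split an increment at the points $q^{-i}$ and sum a geometric series.

By scaling, each variable
$$G_j=4^{-j(\alpha-1/2)}\|\gamma\|_{\alpha;[4^{-j},4^{1-j}]}$$
has the law of $\|\gamma\|_{\alpha;[1,4]}$.

*(a), convergent case.* Here $\chi\uparrow\infty$. Theorem 2 and Borel–Cantelli give $G_j=o(\chi(j-1))$ almost surely. For $\varepsilon\in[4^{-j},4^{1-j}]$, (26) and $\alpha\ge1/2$ give
$$\varepsilon^{\alpha-1/2}\|\gamma\|_{\alpha;[\varepsilon,1]}\lesssim\max_{i\le j}G_i=o(\chi(j-1)).$$
Since $j-1\le\log(1/\varepsilon)$, the limit is zero.

*(a), divergent case.* Let $\varepsilon_j=(1+T_0)^{-j}$, with $T_0$ from Setting B, and fix $m\ge1$. For large $j$, apply Proposition 4 to the trace $\tilde\gamma$ with $r=r'=\varepsilon_j$, at the barrier height
$$x_j=\lambda\log\max\{1,\ m\,\chi(\log1/\varepsilon_j)\}.$$
The resulting events depend on the increments of $U$ over the intervals $[\varepsilon_j,\varepsilon_{j-1}]$, so they are independent. Their probabilities are at least $ce^{-x_j}$, and $\sum_je^{-x_j}=\infty$.

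By the second Borel–Cantelli lemma and (24), almost surely
$$\|\gamma\|_{\alpha;[\varepsilon_j,1]}\ge c\,m\,\varepsilon_j^{1/2-\alpha}\chi(\log1/\varepsilon_j)$$
for infinitely many $j$, with $c$ independent of $m$. Let $m\to\infty$.

*(b).* By Theorem 2 and Borel–Cantelli, $G_j=O(j^{2/\lambda})$ almost surely. If $\beta\le\alpha$ and $\eta<1/2$, then
$$\|\gamma\|_{\beta;[4^{-j},4^{1-j}]}\lesssim4^{-j(1/2-\beta)}G_j=O(4^{-j(\eta-\beta)}).$$
Since $\eta\le\beta$, (26) gives $\gamma\in\mathcal C^{\beta,\eta}((0,1])$.

Membership fails for $\beta>\alpha$ by Theorem 1. For $\eta\ge1/2$, membership would give $|\gamma(t)|=O(\sqrt t)$, by summing dyadic increments. This contradicts the law of the iterated logarithm for $U$, because $|U_t|\lesssim\max_{s\le t}|\gamma(s)|$ [JVL, Lemma 3.3].

Finally, the α-Hölder seminorm of $t\mapsto\gamma(t^2)$ on $[2^{-j},2^{1-j}]$ is at most $C2^{-j(1-\alpha)}G_j$, which is bounded in $j$. Apply (26) and continuity at 0. ∎
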